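# Leading coefficients and the Donkin–Koppinen filtration of GL(m|n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marko and Zubkov described the Donkin–Koppinen filtration of the coordinate superalgebra of $GL(m|n)$ in terms of the even subgroup, determined its layers, and gave a bideterminant basis. We give a short proof by expanding $f(xty)$ in characters of the diagonal matrix $t$ and taking a leading coefficient. No filtration theorem is assumed, even for ordinary groups. The same method determines the kernel of the map from the distribution superalgebra to every generalized Schur superalgebra.

## 1. Statement and previous work

### Notation

Let $K$ be a field of characteristic different from $2$, and let $m,n\ge1$. Put $G=GL(m|n)$ and $E=G_{ev}=GL_m\times GL_n$. The letter $H$ stands for either $G$ or $E$. "Module" means rational supermodule, and $\Pi$ is the parity shift.

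Identities between functions are understood on points with values in an arbitrary commutative superalgebra, with $(f\otimes h)(x,y)=f(x)h(y)$. The group $H\times H$ acts on $K[H]$ by left and right translation. As an $H$-module, $K[H]$ carries right translation unless stated otherwise.

Let $U^-$ and $U^+$ be the lower and upper block unitriangular subgroups of $G$. Each $K[U^\pm]$ is an exterior algebra on $mn$ odd coordinates. Let $(\alpha_i)$ and $(\beta_j)$ be the monomial bases of $K[U^-]$ and $K[U^+]$. The block factorization

$$
\begin{pmatrix}a&b\\c&d\end{pmatrix}
=\begin{pmatrix}1&0\\ca^{-1}&1\end{pmatrix}
\begin{pmatrix}a&0\\0&d-ca^{-1}b\end{pmatrix}
\begin{pmatrix}1&a^{-1}b\\0&1\end{pmatrix}
$$

identifies $G$ with $U^-\times E\times U^+$. It gives a superalgebra isomorphism

$$
\phi^*:K[U^-]\otimes K[E]\otimes K[U^+]\to K[G],\qquad
\phi^*(\alpha\otimes f\otimes\beta)(ugv)=\alpha(u)f(g)\beta(v).
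$$

**Weights.** Let $T$ be the diagonal torus, with character group $X=\bigoplus_{i=1}^{m+n}\mathbb Z\epsilon_i$. Let $B_H^+$ and $B_H^-$ be the upper and lower triangular subgroups of $H$. Both $G$ and $E$ have the set of dominant weights

$$
X^+=\{\lambda:\lambda_1\ge\dots\ge\lambda_m,\ \lambda_{m+1}\ge\dots\ge\lambda_{m+n}\}.
$$

The positive roots of $G$ are the $\epsilon_i-\epsilon_j$ with $i<j$. Those of $E$ have $i,j$ in the same block. Write $\mu\le_H\lambda$ if $\lambda-\mu$ is a sum of positive roots of $H$.

An *$H$-ideal* is a subset of $X^+$ that is downward closed for $\le_H$. Every $G$-ideal is an $E$-ideal, and every finitely generated $E$-ideal is finite.

For an $H$-ideal $\Gamma$, let $O^H_\Gamma$ be the largest submodule of $K[H]$ whose composition factors have highest weights in $\Gamma$. Write $C_\Gamma=O^G_\Gamma$ and $M_\Gamma=O^E_\Gamma$.

**Induced modules.** Put

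$$
\begin{aligned}
I_H^+(\lambda)&=\{f\in K[H]: f(xb)=\lambda(b)f(x)\text{ for }b\in B_H^+\},\\
I_H^-(\lambda)&=\{f\in K[H]: f(by)=\lambda(b)f(y)\text{ for }b\in B_H^-\}.
\end{aligned}
$$

These are modules under left and right translation, respectively. By definition, $I^-_G(\lambda)$ is $H^0_-(\lambda)=\operatorname{ind}_{B_G^-}^G\lambda$. Inversion in $G$ identifies $I_G^+(\lambda)$ with $H^0_+(-\lambda)=\operatorname{ind}_{B_G^+}^G(-\lambda)$, the dual Weyl module $V_-(\lambda)^*$ of [LZ, MZ].

**Bideterminants.** First consider $GL_r$ and a weakly decreasing $\lambda\in\mathbb Z^r$. Put $a=\min(\lambda_r,0)$. Let $\operatorname{Tab}(\lambda)$ be the set of tableaux of shape $(\lambda_1-a,\dots,\lambda_r-a)$ with entries in $\{1,\dots,r\}$, weakly increasing rows and strictly increasing columns. For $P,Q\in\operatorname{Tab}(\lambda)$, with columns $P^c,Q^c$, define

$$
(P:Q)_\lambda(y)=\det(y)^a\prod_c\det y_{P^c,Q^c},
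$$

where $y_{I,J}$ is the submatrix with rows $I$ and columns $J$. Let $P_\lambda$ be the tableau whose row $i$ is filled with $i$'s.

For $E$ and $\lambda\in X^+$, use pairs of tableaux, one for each block, and multiply the two functions. The resulting $(P:Q)_\lambda\in K[E]$ are the standard generalized bideterminants.

### The theorem

**Theorem 1.** *Let $\Gamma$ be any $G$-ideal.*

**(a)** $C_\Gamma=\phi^*\big(K[U^-]\otimes M_\Gamma\otimes K[U^+]\big)$, *and this is a $G\times G$-submodule of $K[G]$.*

**(b)** *If $\lambda$ is maximal in $\Gamma$, then*

$$
C_\Gamma/C_{\Gamma\setminus\{\lambda\}}\cong H^0_+(-\lambda)\otimes H^0_-(\lambda)
$$

*as $G\times G$-modules. Under right translation this quotient is*

$$
H^0_-(\lambda)^{\oplus d/2}\oplus\Pi H^0_-(\lambda)^{\oplus d/2},
\qquad d=\dim H^0_-(\lambda).
$$

**(c)** *The elements $\phi^*(\alpha_i\otimes(P:Q)_\lambda\otimes\beta_j)$, for all $i,j$, all $\lambda\in\Gamma$ and all $P,Q\in\operatorname{Tab}(\lambda)$, form a basis of $C_\Gamma$. Those with a fixed maximal $\lambda$ give a basis of $C_\Gamma/C_{\Gamma\setminus\{\lambda\}}$.*

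For finitely generated $\Gamma$, this contains the main result of Marko and Zubkov [MZ, Theorems 6.4 and 7.3].

### Previous proofs

The filtration for reductive groups is due to Donkin [D] and Koppinen [K]. Bideterminant bases for ordinary matrices go back to [DRS] and [DEP]. La Scala and Zubkov [LZ] constructed the filtration for $GL(m|n)$, with the bimodule layers in (b). They used spectral sequences, Ext-vanishing and a theory of infinite filtrations in highest weight categories.

The proof in [MZ] assumes both the classical theorem and that of [LZ]. It identifies the one-sided and two-sided truncations of $K[G]$, constructs a filtration for a parabolic subgroup, induces it to $G$, and compares good filtrations. The basis is then obtained from tilting modules and the straightening law.

Marko [M] later gave a combinatorial approach. It starts from the classical bideterminant filtration and computes the action of the odd superderivations on the coordinates given by $\phi^*$.

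### What is new

The contribution to Theorem 1 is its proof. Part (a) follows from one elementary lemma and one identity, formula (3) below, with no knowledge of the layers. Parts (b) and (c) then follow from the Cauchy–Binet formula and the classical tableau basis of $I_E^-(\lambda)$, which we also prove. We use no cohomology, good filtrations, tilting modules, straightening law or superderivation formulas.

The only inputs from representation theory are the following two basic facts.

* **(F1)** A simple $H$-module has a highest weight. This weight is dominant, and all weights of the module are $\le_H$ it. See [J, II.2] and [BK, §4]. This fact is already needed to define $O^H_\Gamma$.
* **(F2)** The submodule generated by an even or odd $f\in K[H]$ is finite-dimensional. It is the smallest subspace $V$ such that $\Delta f\in V\otimes K[H]$, where $\Delta f(x,y)=f(xy)$. This holds in any coalgebra; cf. [J, I.2.13].

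Section 5 treats the other principal result of [MZ], which describes the kernel of $\operatorname{Dist}(G)\to C_\Gamma^*$ when $\Gamma$ consists of all dominant weights of one degree. We determine this kernel for every $\Gamma$ and show that it is centrally generated. To my knowledge this extension is new.

Taking leading terms along the torus is a familiar idea for reductive groups, where it underlies the contractions of Popov [P] and Grosshans [Gr]. Here we apply it directly to the supergroup.

## 2. Leading coefficients and the proof of (a)

For $f\in K[H]$, define $c_\mu f\in K[H]\otimes K[H]$ by the finite expansion

$$
f(xty)=\sum_{\mu\in X}\mu(t)\,c_\mu f(x,y)
\qquad(x,y\in H,\ t\in T). \tag{1}
$$

Put $\operatorname{wt}(f)=\{\mu:c_\mu f\ne0\}$. Each map $c_\mu$ preserves parity. It is $H\times H$-equivariant, where the target carries left translation in $x$ and right translation in $y$.

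**Lemma 2.** *Let $\Gamma$ be an $H$-ideal and $f\in K[H]$.*

**(i)** *The following conditions are equivalent:*

* $f\in O_\Gamma^H$;
* *every element of $\operatorname{wt}(f)$ is $\le_H$ some element of $\Gamma$;*
* $\operatorname{wt}(f)\cap X^+\subseteq\Gamma$.

**(ii)** *If no element of $\operatorname{wt}(f)$ is $>_H\lambda$, then $c_\lambda f\in I_H^+(\lambda)\otimes I_H^-(\lambda)$.*

*Proof.* (i) We may assume that $f$ is even or odd. Let $V$ be the submodule it generates. Choose a homogeneous basis of weight vectors $v_k\in V$, of weights $\mu_k$. By (F2), $f(xy)=\sum_k v_k(x)w_k(y)$ with the $w_k$ linearly independent. Hence

$$
c_\mu f=\sum_{\mu_k=\mu}v_k\otimes w_k,
$$

so $\operatorname{wt}(f)$ is exactly the set of weights of $V$.

The first condition now implies the second by (F1). The second implies the third because $\Gamma$ is an ideal. The third implies the first because the highest weight of each composition factor of $V$ is a dominant weight of $V$.

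(ii) Formula (1) gives $c_\lambda f(xt,t'y)=\lambda(t)\lambda(t')\,c_\lambda f(x,y)$ for $t,t'\in T$. It remains to prove invariance under the unitriangular subgroups.

Let $b\in H$ be upper unitriangular. Since $xbty=xt(t^{-1}bt)y$,

$$
\sum_\mu\mu(t)\,c_\mu f(xb,y)
=\sum_\mu\mu(t)\,c_\mu f\big(x,(t^{-1}bt)y\big).
$$

Expand the right side as a polynomial in the entries $b_{ij}$ with $i<j$. Conjugation multiplies $b_{ij}$ by the negative root $t_j/t_i$. Thus the nonconstant terms of the $\mu$-th summand carry characters of $t$ strictly below $\mu$. By hypothesis, none of these characters is $\lambda$. Comparing coefficients of $\lambda(t)$ gives $c_\lambda f(xb,y)=c_\lambda f(x,y)$.

For lower unitriangular $b$, the identity $xtby=x(tbt^{-1})ty$ gives $c_\lambda f(x,by)=c_\lambda f(x,y)$ in the same way. ∎

By (i), $O_\Gamma^H=\bigcap_{\mu\in X^+\setminus\Gamma}\ker c_\mu$, so it is an $H\times H$-submodule. Suppose that $\lambda$ is maximal in $\Gamma$. Then (ii) applies to every $f\in O_\Gamma^H$, and the kernel of $c_\lambda$ on $O^H_\Gamma$ is $O^H_{\Gamma\setminus\{\lambda\}}$. We obtain an embedding of $H\times H$-modules

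$$
c_\lambda:\ O^H_\Gamma/O^H_{\Gamma\setminus\{\lambda\}}
\hookrightarrow I_H^+(\lambda)\otimes I_H^-(\lambda). \tag{2}
$$

**Proof of Theorem 1(a).** Write $f\in K[G]$ as $f=\sum_{i,j}\phi^*(\alpha_i\otimes f_{ij}\otimes\beta_j)$ with $f_{ij}\in K[E]$. For $u\in U^-$, $v\in U^+$ and $g,h\in E$, expanding $f(u\,gth\,v)$ in $t$ gives

$$
c_\mu f(ug,hv)=\sum_{i,j}\alpha_i(u)\;c_\mu f_{ij}(g,h)\;\beta_j(v). \tag{3}
$$

Hence $\operatorname{wt}(f_{ij})\subseteq\operatorname{wt}(f)$. By the third condition in Lemma 2(i), $f\in C_\Gamma$ implies that all $f_{ij}\in M_\Gamma$.

Conversely, suppose that all $f_{ij}\in M_\Gamma$. Let $\mu$ be any $\le_G$-maximal element of the finite set $\operatorname{wt}(f)$. Lemma 2(ii) gives

$$
c_\mu f(ugv',u'hv)=c_\mu f(ug,hv)\qquad(v'\in U^+,\ u'\in U^-).
$$

Since $G=U^-EU^+$ and $c_\mu f\neq0$, the function in (3) is nonzero. So $\mu\in\operatorname{wt}(f_{ij})$ for some $i,j$. Therefore $\mu\le_E\gamma$, and hence $\mu\le_G\gamma$, for some $\gamma\in\Gamma$. The second condition in Lemma 2(i) gives $f\in C_\Gamma$. ∎

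## 3. The tableau basis

The next lemma is classical; see [DEP], and [MS, Chapter 14] for the use of initial monomials. We include a direct proof, valid in every characteristic.

**Lemma 3.** *For $\lambda\in X^+$, the functions $(P_\lambda:Q)_\lambda$ form a basis of $I_E^-(\lambda)$, and the functions $(P:P_\lambda)_\lambda$ form a basis of $I_E^+(\lambda)$.*

*Proof.* Transposition exchanges the two statements, and $I_E^-(\lambda)$ is the tensor product of the corresponding spaces for the two blocks. So we consider the space $I^-(\lambda)$ for $GL_r$.

A minor on the first $k$ rows lies in $I^-(\epsilon_1+\dots+\epsilon_k)$, so the proposed basis lies in $I^-(\lambda)$. Multiplication by $\det$ carries this space and its proposed basis to those for $\lambda+(1,\dots,1)$. Clearing denominators, it suffices to take $\lambda$ to be a partition and to show that we have a basis of the *polynomials* in $I^-(\lambda)$. These polynomials are homogeneous of degree $\lambda_i$ in row $i$.

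List the variables $y_{ij}$ column by column, from the last column to the first, reading each column from top to bottom. The *initial monomial* of a nonzero polynomial is the one whose exponent sequence is lexicographically smallest. Initial monomials are multiplicative, and the initial monomial of a minor is its main diagonal.

The initial monomial of $(P_\lambda:Q)_\lambda$ is therefore $\prod y_{ij}^{k_{ij}}$, where $k_{ij}$ counts the entries $j$ in row $i$ of $Q$. These monomials are distinct, which proves independence.

For spanning, it suffices to show that the initial monomial $\prod y_{ij}^{k_{ij}}$ of every nonzero polynomial $h\in I^-(\lambda)$ arises in this way. We can then cancel initial terms one at a time, and the process ends because there are finitely many monomials of each degree. Form the tableau with weakly increasing rows that has $k_{ij}$ entries $j$ in row $i$. Its columns increase strictly if and only if

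$$
q:=\sum_{l\le j}k_{i+1,l}\ \le\ p:=\sum_{l<j}k_{il}
\qquad\text{for all }i<r,\ j\le r. \tag{4}
$$

Fix $i,j$. Regard $h$ as a polynomial in the variables listed before $y_{ij}$, and let $F$ be the coefficient of its initial monomial in these variables. Consider the substitution that subtracts row $i$ from row $i+1$. It fixes $h$. It does not mix the variables before $y_{ij}$ with the others, and it sends each monomial to itself plus a combination of lexicographically larger monomials. Hence it fixes $F$.

Write $F=F(\mathbf x,s;\mathbf z,w)$, where

$$
\mathbf x=(y_{il})_{l<j},\quad s=y_{ij},\quad
\mathbf z=(y_{i+1,l})_{l<j},\quad w=y_{i+1,j},
$$

and the other rows are suppressed. Then $F$ is homogeneous of degree $p+k_{ij}$ in $(\mathbf x,s)$ and of degree $q$ in $(\mathbf z,w)$. The least exponent of $s$ in $F$ is $k_{ij}$. Thus $F(\mathbf x,1;\mathbf z,1)$ is nonzero and has degree $p$ in $\mathbf x$. By invariance,

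$$
F(\mathbf x,1;\mathbf z,1)=F(\mathbf x,1;\mathbf z-\mathbf x,0).
$$

Every term on the right contains $q$ factors of the form $z_l-x_l$. A nonzero polynomial in $\mathbf x$ that vanishes to order at least $q$ at $\mathbf x=\mathbf z$ has degree at least $q$. This proves (4). ∎

## 4. Proof of (c) and (b)

**Proof of Theorem 1(c).** For a minor of size $k$ on $GL_r$, the Cauchy–Binet formula reads

$$
\det(xty)_{I,J}=\sum_{|S|=k}\Big(\prod_{s\in S}t_s\Big)\det x_{I,S}\,\det y_{S,J}.
$$

The unique greatest character of $t$ comes from $S=\{1,\dots,k\}$. Multiply these formulas over all columns in both blocks, and include the powers of the determinants. We find that every element of $\operatorname{wt}((P:Q)_\lambda)$ is $\le_E\lambda$, and that

$$
c_\lambda\,(P:Q)_\lambda=(P:P_\lambda)_\lambda\otimes(P_\lambda:Q)_\lambda. \tag{5}
$$

Let $\lambda$ be maximal in an $E$-ideal $\Sigma$. The $(P:Q)_\lambda$ lie in $M_\Sigma$ by Lemma 2(i). By (5) and Lemma 3, the embedding (2) for $E$ sends them to a basis of its target. So they give a basis of $M_\Sigma/M_{\Sigma\setminus\{\lambda\}}$.

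If $\Sigma$ is finite, induction shows that the $(P:Q)_\lambda$ with $\lambda\in\Sigma$ form a basis of $M_\Sigma$. The same follows for $M_\Gamma$, which is the directed union of the $M_\Sigma$ over the finite $E$-ideals $\Sigma\subseteq\Gamma$. Both assertions of (c) now follow from (a), applied to $\Gamma$ and to $\Gamma\setminus\{\lambda\}$. ∎

**Proof of Theorem 1(b).** We have $B_G^-=U^-B_E^-$ and $B_G^+=B_E^+U^+$, and $E$ normalizes $U^\pm$. Reading the definitions of $I_G^\pm(\lambda)$ on a product $ugv$ gives

$$
I_G^+(\lambda)=\phi^*\big(K[U^-]\otimes I_E^+(\lambda)\otimes1\big),\qquad
I_G^-(\lambda)=\phi^*\big(1\otimes I_E^-(\lambda)\otimes K[U^+]\big),
$$

as in [Z]. By Lemma 3, both spaces have dimension $d=2^{mn}|\operatorname{Tab}(\lambda)|$. By (c), $C_\Gamma/C_{\Gamma\setminus\{\lambda\}}$ has dimension $d^2$. So the embedding (2) for $G$ is an isomorphism.

Right translation acts only on the factor $I_G^-(\lambda)$. Since $mn\ge1$, the even and odd parts of $K[U^-]$ have equal dimension. The even and odd parts of $I_G^+(\lambda)$ therefore both have dimension $d/2$, which gives the stated decomposition. ∎

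This completes the proof of Theorem 1.

## 5. The kernel for every generalized Schur superalgebra

Recall that $\operatorname{Dist}(G)$ is the convolution superalgebra of linear functionals on $K[G]$ that vanish on a power of the augmentation ideal. Restriction gives a map

$$
\pi_\Gamma:\operatorname{Dist}(G)\to S_\Gamma=C_\Gamma^*
$$

to the generalized Schur superalgebra. Let $Z\subset T$ be the central subgroup of scalar matrices, so that $K[Z]=K[z,z^{-1}]$. Write $|\lambda|=\sum_i\lambda_i$.

**Theorem 4.** *Let $\Gamma$ be any $G$-ideal. Put*

$$
L=\{|\lambda|:\lambda\in\Gamma\},\qquad
J=\{\zeta\in\operatorname{Dist}(Z):\zeta(z^l)=0\text{ for all }l\in L\}.
$$

*Then $\ker\pi_\Gamma=\operatorname{Dist}(G)\,J$.*

*Proof.* Say that $f\in K[G]$ has degree $l$ if $f(gz)=z^lf(g)$ for $z\in Z$. Each weight of $C_\Gamma$ has coordinate sum in $L$. Hence $C_\Gamma=\bigoplus_{l\in L}C_{\Gamma,l}$, where $C_{\Gamma,l}$ is the part of degree $l$.

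Let $Y\subset G$ be the closed subsuperscheme on which the top left entry $x_{11}$ equals $1$. Let $\mathfrak n\subset K[Y]$ be the ideal of the identity matrix, and put $\operatorname{Dist}(Y)=\bigcup_N(K[Y]/\mathfrak n^{N+1})^*$.

Multiplication identifies $Y\times Z$ with the open neighbourhood of the identity on which $x_{11}$ is invertible. So every $\xi\in\operatorname{Dist}(G)$ can be written as $\sum_k\eta_k\zeta_k$, with $\zeta_k\in\operatorname{Dist}(Z)$ and linearly independent $\eta_k\in\operatorname{Dist}(Y)$. For $f$ of degree $l$,

$$
\xi(f)=\sum_k\zeta_k(z^l)\,\eta_k(f|_Y). \tag{6}
$$

We claim that restriction $C_{\Gamma,l}\to K[Y]/\mathfrak n^{N+1}$ is surjective for all $l\in L$ and $N\ge0$. Given the claim, (6) shows that $\xi$ vanishes on $C_{\Gamma,l}$ exactly when $\sum_k\zeta_k(z^l)\eta_k=0$. Thus $\xi\in\ker\pi_\Gamma$ exactly when every $\zeta_k\in J$. Since $J$ is an ideal of $\operatorname{Dist}(Z)$, this gives the theorem.

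To prove the claim, choose $\lambda\in\Gamma$ with $|\lambda|=l$, and put

$$
\nu=\lambda-N(\epsilon_1+\dots+\epsilon_m)+N(m-1)\epsilon_{m+1}.
$$

This weight is dominant, and $\nu+N\epsilon_1\le_G\lambda$. Let $h=\phi^*(1\otimes(P_\nu:P_\nu)_\nu\otimes1)$. Then $h(1)=1$. By Theorem 1(c) for the ideal generated by $\nu$, and Lemma 2(i), every element of $\operatorname{wt}(h)$ is $\le_G\nu$.

Let $F$ be any homogeneous polynomial of degree $N$ in the matrix entries. Every element of $\operatorname{wt}(F)$ is $\le_G N\epsilon_1$. Multiplying the expansions (1) shows that every element of $\operatorname{wt}(hF)$ is $\le_G\lambda$. Hence $hF\in C_{\Gamma,l}$.

Since $x_{11}=1$ on $Y$, the restrictions $F|_Y$ include all polynomials of degree at most $N$, and so span $K[Y]/\mathfrak n^{N+1}$. The function $h$ is a unit in this quotient, so the $hF$ span it too. ∎

The algebra $\operatorname{Dist}(Z)$ has the basis $\binom ek$, $k\ge0$, where $e=\sum_i e_{ii}$ and $\binom ek(z^l)=\binom lk$. Thus, for any nonempty $\Gamma$ whose weights all have coordinate sum $l$, the kernel of $\pi_\Gamma$ is generated by the central elements

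$$
\binom ek-\binom lk\qquad(k\ge1).
$$

In characteristic zero, $e-l$ alone generates it. In every case $J\subseteq\operatorname{Dist}(T)$, so the kernel is generated by its intersection with $\operatorname{Dist}(T)$. Taking $\Gamma=\{\lambda\in X^+:|\lambda|=l\}$ recovers [MZ, Theorems 13.2 and 14.2].

## References

[BK] J. Brundan and J. Kujawa, *A new proof of the Mullineux conjecture*, J. Algebraic Combin. 18 (2003), 13–39.

[D] S. Donkin, *On Schur algebras and related algebras, I*, J. Algebra 104 (1986), 310–328.

[DEP] C. De Concini, D. Eisenbud and C. Procesi, *Young diagrams and determinantal varieties*, Invent. Math. 56 (1980), 129–165.

[DRS] P. Doubilet, G.-C. Rota and J. Stein, *On the foundations of combinatorial theory IX: Combinatorial methods in invariant theory*, Stud. Appl. Math. 53 (1974), 185–216.

[Gr] F. D. Grosshans, *Contractions of the actions of reductive algebraic groups in arbitrary characteristic*, Invent. Math. 107 (1992), 127–133.

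[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., American Mathematical Society, 2003.

[K] M. Koppinen, *Good bimodule filtrations for coordinate rings*, J. London Math. Soc. (2) 30 (1984), 244–250.

[LZ] R. La Scala and A. N. Zubkov, *Donkin–Koppinen filtration for general linear supergroups*, arXiv:0812.3179.

[M] F. Marko, *A combinatorial approach to Donkin–Koppinen filtrations of general linear supergroups*, arXiv:2008.12239.

[MS] E. Miller and B. Sturmfels, *Combinatorial Commutative Algebra*, Springer, 2005.

[MZ] F. Marko and A. N. Zubkov, *Donkin–Koppinen filtration for GL(m|n) and generalized Schur superalgebras*, arXiv:2008.06558.

[P] V. L. Popov, *Contraction of the actions of reductive algebraic groups*, Math. USSR-Sb. 58 (1987), 311–335.

[Z] A. N. Zubkov, *Some properties of general linear supergroups and of Schur superalgebras*, Algebra and Logic 45 (2006), 147–171.
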